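\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\Null}{{\mathcal{N}}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Tensors of maximal border subrank]{Chang's bound for tensors of maximal
border subrank is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the dimension of the variety of $n\times\cdots\times n$ tensors
whose border subrank is $n$, for every $n$ and every order $d\geq 3$.  When
$d=3$ it is $(2n^3+3n^2-2n)/3$.  This number was known to be a lower bound,
while the known upper bound had leading term $\frac{26}{27}n^3$.

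We also identify the irreducible components.  They have different dimensions
as soon as $n\geq 5$, and asymptotically their dimensions fill the range from
$\frac1d n^d$ to $\frac{d-1}{d}n^d$.  Finally, we show that the tensors of
border subrank at least $r$ have codimension $(\frac1d+o(1))r^d$ whenever $r$
grows faster than the border subrank of a generic tensor.
\end{abstract}

\maketitle

\section{Introduction: Background and notation}

A tensor of order $d$ is an element of $V=(\C^n)^{\otimes d}$.  The group
$G=GL_n^d$ acts on $V$ by changing the basis in each factor.  The {\em unit
tensor} of size $r\leq n$ is
\[I_r=\sum_{i=1}^r e_i\otimes\cdots\otimes e_i,\]
and the {\em border subrank} of a tensor $T$ is the largest $r$ for which $I_r$
lies in the closure of the orbit $GT$.  Strassen introduced this invariant in
his work on fast matrix multiplication \cite{S}.  It counts the independent
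scalar products that can be extracted from $T$ when approximation is allowed.

Our subject is the size of the sets
\[X_r=\{T\in V: T \textup{ has border subrank at least } r\},\]
and especially of $X_n$.  By the dimension of a subset of $V$ we mean the
dimension of its Zariski closure.  When $d=2$, border subrank is matrix rank
and each $X_r$ is dense.  We assume from now on that $d\geq 3$ and $n\geq2$.  In
asymptotic statements $d$ is fixed.

Most tensors have small border subrank.  Derksen, Makam, and Zuiddam proved that
a generic tensor has subrank of order $n^{1/(d-1)}$ \cite{DMZ}, and Biaggi,
Chang, Draisma, and Rupniewski proved the same for border subrank \cite{BCDR}.
Nevertheless $X_n$ is large.  The orbit of $I_n$ has dimension less than $dn^2$,
yet Chang showed for $d=3$ that the cone $X_n$ has dimension at least
$(2n^3+3n^2-2n)/3$ \cite{C}.  The best bound we know in the other direction is
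\cite[Theorem 3]{BCDR}, which gives
\[\codim X_r\geq \lfloor r/d\rfloor^d-O(rn).\]
(See \cite{BDNS} for a version for symmetric tensors.)  When $d=3$, these
results place the leading term of $\dim X_n$ between $\frac23n^3$ and
$\frac{26}{27}n^3$.

We close this gap.  Section \ref{geometry} proves that the codimension of $X_n$
is exactly
\begin{equation}\label{kappa}
\kappa(n,d)=\sum_{j=2}^d S(d,j)\,\frac{n(n-1)\cdots(n-j+1)}{j}
 \;-\;d\binom n2,
\end{equation}
where $S(d,j)$ is the number of partitions of a $d$-element set into $j$ blocks.
Since $\kappa(n,3)=n(n-1)(n-2)/3$, Chang's bound is an equality for every $n$.
The same section lists the irreducible components of $X_n$, and shows that the
closure of each is swept out by the translates of one Borel-stable subspace
of $V$.

Section \ref{smaller} shows that these components have widely varying
dimensions.  Section \ref{general} treats $X_r$ for $r<n$.  There we determine
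the leading term of the codimension, which is $r^d/d$, though not its exact
value.  Section \ref{questions} collects some problems that remain.

The idea of building points of $X_n$ from the null cone of the stabilizer of
$I_n$ is Chang's, as is the extremal example when $d=3$.  We use Luna's slice
theorem to see that every point arises this way, and an average over cyclic
rotations to measure the null cone.  Similar averages are familiar from the
problem of counting nonnegative $k$-sums \cite{BM}.

\subsection{Cells and weights}

Write $[n]=\{1,\ldots,n\}$.  A {\em cell} is an element $c=(c_1,\ldots,c_d)$ of
$[n]^d$, and $e_c=e_{c_1}\otimes\cdots\otimes e_{c_d}$ is the corresponding
basis vector.  We call the elements of $[n]$ {\em indices} and the elements of
$[d]$ {\em positions}.  The {\em pattern} of $c$ is the partition of the
positions in which $p$ and $q$ share a block exactly when $c_p=c_q$.

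\begin{definition}
A cell is {\em diagonal} if its pattern has one block.  It is {\em tangent} if
its pattern has two blocks, one of which is a single position.  Every other
cell is {\em transverse}.
\end{definition}

A tangent cell has an index $j$ in one position $p$ and an index $i\neq j$ in
the others.  Because $d\geq3$, the cell determines the triple $(p,i,j)$.  So
there are $dn(n-1)$ tangent cells.  When $d=3$, the transverse cells are those
with three distinct indices.

\begin{definition}
A {\em weight} $w$ assigns to each index $i$ a row
$w(i)=(w_1(i),\ldots,w_d(i))$ of real numbers whose sum is zero.  Its value on
a cell is $w(c)=\sum_p w_p(c_p)$.  The weight is {\em generic} if it vanishes
only on the diagonal cells.  We put
\[P(w)=\{\textup{transverse cells } c: w(c)>0\}.\]
\end{definition}

We call $P(w)$ {\em maximal} if no set $P(w')$ properly contains it.

\begin{lemma}\label{perturb}
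For each weight $w$, there is a generic weight $w'$ with integer entries such
that $P(w)\subseteq P(w')$.
\end{lemma}

\begin{proof}
Suppose $c_p=i$ and $c_q\neq i$.  The weight whose only nonzero entries are
$w_p(i)=1$ and $w_q(i)=-1$ has value $1$ on $c$.  Hence the generic weights are
the complement of finitely many hyperplanes.  Choose a generic rational weight
close to $w$ and clear its denominators.
\end{proof}

Fix a pattern with $j\geq2$ blocks $B_1,\ldots,B_j$, ordered by their least
elements.  Given distinct indices $i_1,\ldots,i_j$, let
$\langle i_1,\ldots,i_j\rangle$ denote the cell that has $i_s$ in each position
of $B_s$.  All of our counting rests on the following identity.

\begin{lemma}\label{rotation}
Let $i_1,\ldots,i_k$ be distinct indices, where $k\geq j$, and read their
subscripts modulo $k$.  Then every weight $w$ satisfies
\[\sum_{s=1}^k w\big(\langle i_{s+1},\ldots,i_{s+j}\rangle\big)=0.\]
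\end{lemma}

\begin{proof}
Each of the $k$ indices fills each block in exactly one of these cells.  The
sum is therefore the total of the entries in the rows $w(i_1),\ldots,w(i_k)$.
\end{proof}

When $k=j$, we call the $j$ cells in the lemma a {\em rotation class}.  The
cells of a given pattern split into $n(n-1)\cdots(n-j+1)/j$ rotation classes,
and the tangent cells account for $d\binom n2$ classes in all.  Comparing with
Equation \eqref{kappa} gives the next statement.

\begin{corollary}\label{classes}
The transverse cells are partitioned into $\kappa(n,d)$ rotation classes.  A
generic weight is negative on at least one cell of each class and positive on
at least one cell of each class.
\end{corollary}

\subsection{Results from invariant theory}

We need four standard facts.  They can be found in \cite{KN},
\cite[Section III.2]{K}, \cite{L}, and \cite[Sections 5 and 6]{PV}.  Let
$G_0=SL_n^d$.

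\begin{proposition}\label{facts}
The following statements hold over $\C$.
\begin{enumerate}
\item \label{kn} \textup{(Kempf--Ness.)}  If $x\in V$ is orthogonal to
$\textup{Lie}(G_0)\,x$ for the standard Hermitian form, then $G_0x$ is closed.

\item \label{hm} \textup{(Hilbert--Mumford.)}  Let a torus act linearly on a
vector space.  The orbit closure of a vector $y$ contains $0$ if and only if
some cocharacter is positive on all of the characters that occur in $y$.
Equivalently, $0$ is not in the convex hull of those characters.

\item \label{luna} \textup{(Luna.)}  Let $U$ be a $G$-stable affine open subset
of $V$, and let $x$ be a point whose orbit is closed in $U$.  Let $H$ be the
stabilizer of $x$, let $N$ be an $H$-stable complement to $\g x$ in $V$, and put
$\Null=\{y\in N: 0\in\overline{Hy}\}$.  Then
$F=\{T\in U: x\in\overline{GT}\}$ is closed in $U$, and
$[g,y]\mapsto g(x+y)$ is an isomorphism of varieties from $G\times_H\Null$
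to $F$.

\item \label{curve} If $T'\in\overline{GT}$, then there is an element
$g(t)\in G(\C((t)))$ such that $g(t)T\in T'+tV[[t]]$.
\end{enumerate}
\end{proposition}

\section{Geometry of $X_n$}\label{geometry}

In this section $I$ denotes $I_n$ and $H$ denotes its stabilizer in $G$.  We
put each point of $X_n$ into a normal form, read off the components, and then
find the largest ones.  The first two lemmas are well known.

\begin{lemma}\label{stabilizer}
The space $\g I$ is spanned by the $e_c$ with $c$ diagonal or tangent.  The
identity component $H^\circ$ is a torus of diagonal matrices, its cocharacters
are the integer weights, and $H=H^\circ\rtimes S_n$, where $S_n$ permutes the
basis of all $d$ factors simultaneously.
\end{lemma}

\begin{proof}
The matrix unit $E_{ji}$, acting in position $p$, sends $I$ to the basis vector
with $j$ in position $p$ and $i$ elsewhere.  This proves the first claim.  For
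$i\neq j$ these vectors are distinct, so every element of $\g$ that kills $I$
is diagonal.  A tuple of diagonal matrices with entries $t_p(i)$ fixes $I$ if
and only if $\prod_p t_p(i)=1$ for each $i$.  These tuples form a torus, which
must be $H^\circ$.

In each factor $\C^n$, the torus $H^\circ$ acts on the coordinate lines by
distinct characters.  An element of $H$ normalizes $H^\circ$, so it consists of
$d$ monomial matrices.  It preserves the set of diagonal cells, so the $d$
underlying permutations agree.
\end{proof}

\begin{lemma}\label{closed}
There is a $G$-stable affine open set $U\subseteq V$ that contains $X_n$ and in
which $GI$ is closed.
\end{lemma}

\begin{proof}
If $\xi=(\xi_1,\ldots,\xi_d)\in\g$, then the inner product of $\xi I$ with $I$
is $\sum_p\textup{tr}\,\xi_p$.  By Proposition \ref{facts} Part \ref{kn}, the
orbit $G_0I$ is closed.  Hence some homogeneous $G_0$-invariant polynomial $f$
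of degree $m>0$ has $f(I)\neq0$.  Let $U=\{f\neq0\}$.  Since $GT=\C^*G_0T$ for
every $T$, the set $U$ is $G$-stable.  Its complement is closed, is $G$-stable,
and misses $I$, so $X_n\subseteq U$.

The Zariski and Euclidean closures of an orbit coincide.  Suppose that
$t_\nu g_\nu I$ converges to $T\in U$, with $t_\nu\in\C^*$ and $g_\nu\in G_0$.
Then $t_\nu^m$ converges to $f(T)/f(I)\neq0$.  Along a subsequence, $t_\nu$
converges to some $t\neq0$ and $g_\nu I$ converges to $T/t$.  Thus
$T/t\in G_0I$, and $T\in GI$.
\end{proof}

For each weight $w$, let $N_w$ be the span of the $e_c$ with $c\in P(w)$, and
define
\[Z_w=G\cdot(I+N_w).\]

\begin{theorem}\label{components}
The set $X_n$ is locally closed in $V$ and is the union of the sets $Z_w$.
Moreover:
\begin{enumerate}
\item Each $Z_w$ is irreducible and closed in $X_n$, of dimension
$n+dn(n-1)+|P(w)|$.  Equivalently, its codimension in $V$ is the number of
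transverse cells outside $P(w)$.
\item We have $Z_w\subseteq Z_{w'}$ if and only if
$P(w)\subseteq\sigma P(w')$ for some $\sigma\in S_n$.
\end{enumerate}
Consequently, the irreducible components of $X_n$ correspond bijectively to the
$S_n$-orbits of maximal sets $P(w)$.
\end{theorem}

\begin{proof}
Let $N$ be the span of the $e_c$ with $c$ transverse.  By Lemma
\ref{stabilizer}, it is an $H$-stable complement to $\g I$.  Lemma \ref{closed}
lets us apply Proposition \ref{facts} Part \ref{luna} with $x=I$ and $F=X_n$.
So $X_n$ is closed in $U$, and
\begin{equation}\label{slice}
G\times_H\Null\longrightarrow X_n,\qquad [g,y]\mapsto g(I+y)
\end{equation}
is an isomorphism.

Since $H^\circ$ has finite index in $H$, the two groups have the same null cone
$\Null$.  The cocharacter $w$ multiplies $e_c$ by $t^{w(c)}$.  By Proposition
\ref{facts} Part \ref{hm} and Lemma \ref{perturb}, the cone $\Null$ is the
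union of the finitely many coordinate subspaces $N_w$.

Now consider the quotient map $G\times\Null\to G\times_H\Null\cong X_n$.  The
set $Z_w$ is the image of $G\times N_w$, so it is irreducible.  Its full
preimage is
\[G\times\bigcup_{\sigma\in S_n}\sigma N_w.\]
This is closed, so $Z_w$ is closed and has dimension
$\dim G-\dim H+|P(w)|$.  Lemma \ref{stabilizer} gives
$\dim G-\dim H=n+dn(n-1)$, which is the number of cells that are not
transverse.  This proves the first part.

Comparing preimages, we see that $Z_w\subseteq Z_{w'}$ exactly when $N_w$ lies
in the union of the subspaces $\sigma N_{w'}$.  A linear space lies in a finite
union of linear spaces only if it lies in one of them.  This proves the second
part.
\end{proof}

The isomorphism \eqref{slice} also classifies the tensors of maximal border
subrank.  Each is equivalent under $G$ to $I+y$ for some $y\in\Null$, and $y$ is
unique up to the action of $H$.

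The closure of $Z_w$ in $V$ has a simple description as well.

\begin{proposition}\label{borel}
Let $w$ be generic, and let $L_w$ be the span of all $e_c$ with $w(c)\geq0$.
Then $L_w$ is stable under a Borel subgroup of $G$, and
$\overline{Z_w}=G\cdot L_w$.
\end{proposition}

\begin{proof}
The tangent cell given by $(p,i,j)$ has value $w_p(j)-w_p(i)$, so the numbers
$w_p(1),\ldots,w_p(n)$ are distinct.  Let $B$ be the Borel subgroup whose
$p^{th}$ factor sends each $e_i$ into the span of the $e_j$ with
$w_p(j)\geq w_p(i)$.  Then $B$ preserves $L_w$.  Because $G/B$ is complete,
the irreducible set $G\cdot L_w$ is closed.  Exactly half of the tangent cells
are positive, so
\[\dim G\cdot L_w\leq d\binom n2+\dim L_w=n+dn(n-1)+|P(w)|=\dim Z_w.\]
Since $G\cdot L_w$ contains $Z_w$, it equals $\overline{Z_w}$.
\end{proof}

\subsection{The dimension of $X_n$}

Corollary \ref{classes} bounds the codimension of every component from below.
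The following weights attain the bound.  For a sequence of positions
$\varepsilon=(\varepsilon_1,\ldots,\varepsilon_n)$, define $w^\varepsilon$ by
\[w^\varepsilon_p(i)=\left\{\begin{array}{rl}
-(d-1)(2d)^i & \textup{ if } p=\varepsilon_i,\\
(2d)^i & \textup{ if } p\neq\varepsilon_i.\end{array}\right.\]

\begin{lemma}\label{extremal}
The weight $w^\varepsilon$ is generic.  If $c$ is not diagonal and $i$ is its
largest index, then $w^\varepsilon(c)<0$ if and only if $c$ has $i$ in position
$\varepsilon_i$.  In particular, $w^\varepsilon$ is negative on exactly one cell
of each rotation class.
\end{lemma}

\begin{proof}
Suppose $i$ occupies $b$ positions of $c$, so that $1\leq b\leq d-1$.  These
positions contribute $(b-d)(2d)^i$ to $w^\varepsilon(c)$ if they include
$\varepsilon_i$, and $b(2d)^i$ if they do not.  The other positions contribute
at most $(2d-2)(2d)^{i-1}$ in absolute value, which is less than $(2d)^i$.  This
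proves the first two claims.  The cells of a rotation class all have the same
largest index $i$, and it fills the block containing $\varepsilon_i$ in just
one of them.
\end{proof}

\begin{theorem}\label{dimension}
The variety $X_n$ has dimension $n^d-\kappa(n,d)$.  In particular, when $d=3$,
\[\dim X_n=\frac{2n^3+3n^2-2n}{3}.\]
\end{theorem}

\begin{proof}
By Theorem \ref{components} and Lemma \ref{perturb}, each component is $Z_w$ for
some generic $w$, and its codimension is the number of transverse cells on
which $w$ is negative.  Corollary \ref{classes} shows that this number is at
least $\kappa(n,d)$.  Lemma \ref{extremal} shows that
$\codim Z_{w^\varepsilon}=\kappa(n,d)$.
\end{proof}

The maximum is attained many times.

\begin{corollary}\label{many}
The variety $X_n$ has at least $d^{\,n-2}$ components of the largest dimension.
\end{corollary}

\begin{proof}
By Theorem \ref{components}, it is enough to recover
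$\varepsilon_3,\ldots,\varepsilon_n$ from the $S_n$-orbit of
$P(w^\varepsilon)$.  Assume $n\geq3$.  Call a pair $(i,p)$ {\em decisive} if,
among the transverse cells that contain $i$, the negative ones are exactly
those with $i$ in position $p$.  The pair $(n,\varepsilon_n)$ is decisive by
Lemma \ref{extremal}.  We claim there is no other.

Let $(i,p)$ be decisive.  Choose a position $q\notin\{p,\varepsilon_n\}$.
Choose distinct indices $i',i''<n$, taking $i'=i$ if $i<n$.  The cell with $n$
in position $\varepsilon_n$, with $i'$ in position $q$, and with $i''$ elsewhere
is transverse and negative, and it contains $i$.  So it has $i$ in position $p$.
This is possible only if $(i,p)=(n,\varepsilon_n)$.

Therefore a permutation that carries $P(w^\varepsilon)$ to
$P(w^{\varepsilon'})$ fixes $n$, and $\varepsilon_n=\varepsilon'_n$.  Now
discard the cells that contain $n$ and use induction.
\end{proof}

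For example, let $n=d=3$.  The transverse cells are the six permutations of
$(1,2,3)$, and the two rotation classes are the even and the odd permutations.
A generic weight is negative on an even permutation and on an odd one.  These
differ by a transposition, so they agree in one position.  After relabeling,
they are the two cells with the index $3$ in that position.  Hence $X_3$ has
exactly three components, each of dimension $25$.

\section{Components of smaller dimension}\label{smaller}

A weight can be negative on several cells of a rotation class.  That alone does
not produce a small component, because $P(w)$ may not be maximal.  The next
lemma uses one spare index to keep a cell negative however $P(w)$ is enlarged.

\begin{lemma}\label{forcing}
Let $c=\langle i_1,\ldots,i_j\rangle$ be a transverse cell, and suppose the rows
$w(i_1),\ldots,w(i_j)$ have been chosen so that $w(c)<0$.  Let $l$ be an index
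that does not occur in $c$.  There is a choice of the row $w(l)$ such that,
whatever the remaining rows are,
\[P(w)\subseteq P(w')\quad\textup{implies}\quad w'(c)<0.\]
This choice depends only on the pattern of $c$ and the rows
$w(i_1),\ldots,w(i_j)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{rotation} to the indices $i_1,\ldots,i_j,l$.  One of the
resulting cells is $c$.  Call the others $c^1,\ldots,c^j$, where $l$ fills the
block $B_s$ in $c^s$.  They have the same pattern as $c$, so they are
transverse.  Every weight $w'$ satisfies
\begin{equation}\label{balance}
w'(c)+w'(c^1)+\cdots+w'(c^j)=0.
\end{equation}
Write $w(c^s)=x_s+u_s$, where $x_s=\sum_{p\in B_s}w_p(l)$ and $u_s$ involves
only the rows already chosen.  Equation \eqref{balance} gives
$\sum_s u_s=-w(c)$.  The numbers $x_s=-w(c)/j-u_s$ therefore add up to zero, so
they are the block sums of some admissible row $w(l)$.  With this row, each
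$w(c^s)$ equals $-w(c)/j$, which is positive.  If $P(w)\subseteq P(w')$, then
each $w'(c^s)$ is positive too, and Equation \eqref{balance} forces $w'(c)<0$.
\end{proof}

\begin{theorem}\label{impure}
If $n\geq5$, then $X_n$ is not pure dimensional.
\end{theorem}

\begin{proof}
Use the pattern with blocks $\{1\}$, $\{2\}$, and $\{3,\ldots,d\}$.  Put
\[w(1)=(2,-1,-1,0,\ldots,0),\qquad w(2)=w(3)=0.\]
The cells $\langle2,3,1\rangle$ and $\langle3,1,2\rangle$ lie in one rotation
class, and both have value $-1$.  Apply Lemma \ref{forcing} to the first with
$l=4$ and to the second with $l=5$.  Set all other rows equal to zero.

Choose a generic $w'$ such that $P(w')$ is maximal and contains $P(w)$.  Then
$w'$ is negative on two cells of this class and on at least one cell of every
other class.  So $Z_{w'}$ is a component of codimension greater than
$\kappa(n,d)$.
\end{proof}

Since one spare index serves all cells that have the same rows, the construction
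can be carried out on a large scale.

\begin{theorem}\label{spectrum}
Every component $Z$ of $X_n$ satisfies
\[\frac1d\,n^d-O(n^{d-1})\leq\dim Z\leq\frac{d-1}{d}\,n^d+O(n^{d-1}).\]
Conversely, if $\frac1d\leq\theta\leq\frac{d-1}d$, then $X_n$ has a component of
dimension $(\theta+o(1))n^d$.
\end{theorem}

\begin{proof}
We have $\kappa(n,d)=n^d/d+O(n^{d-1})$.  The upper bound is thus Theorem
\ref{dimension}.  For the lower bound, Corollary \ref{classes} gives
$|P(w)|\geq\kappa(n,d)$ for each generic $w$.

For the converse, fix $m\geq d$ and $0\leq m_0\leq m$, and take any
$\varepsilon\in[d]^m$.  Define a weight $v$ on the indices $[m]$ by
$v(i)=w^\varepsilon(i)$ for $i\leq m_0$ and $v(i)=-w^\varepsilon(i)$ for
$i>m_0$.  Consider the cells of $[m]^d$ that have $d$ distinct indices.  The
estimate in Lemma \ref{extremal} shows that $v$ is nonzero on each of them, with
the sign contributed by the largest index.  So a rotation class has $d-1$
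positive cells if its largest index is at most $m_0$, and one positive cell
otherwise.  The proportion of positive cells is
\[\theta'=\frac1d+\frac{d-2}{d}\binom{m_0}{d}\Big/\binom md.\]
Raising $m_0$ by one changes $\theta'$ by at most $d/m$.  We may therefore
choose $m_0$ so that $|\theta'-\theta|\leq d/m$.

Now let $n$ be large.  Set aside $m^d$ spare indices, and divide the others into
$m$ groups whose sizes differ by at most one.  Define $w$ by giving the row
$v(i)$ to every index in the $i^{th}$ group.  For each negative cell of $[m]^d$
with distinct indices, give one spare index the row supplied by Lemma
\ref{forcing}.  Give the unused spare indices the zero row.

Choose a maximal set $P(w')$ that contains $P(w)$.  If the indices of a cell lie
in $d$ different groups, then $w'$ and $w$ have the same sign on it.  For
positive cells this holds by the choice of $w'$, and for negative cells it
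holds by Lemma \ref{forcing}.  As $n\to\infty$, these cells make up at least
$1-d^2/m-o(1)$ of all cells, and the proportion of them that are positive tends
to $\theta'$.  By Theorem \ref{components}, the component $Z_{w'}$ satisfies
\[\left|\frac{\dim Z_{w'}}{n^d}-\theta\right|\leq\frac{d+d^2}{m}+o(1).\]
Letting $m$ grow sufficiently slowly with $n$ completes the proof.
\end{proof}

\section{Generalizing to border subrank at least $r$}\label{general}

When $r<n$, the tensor $I_r$ is unstable in $V$ and the slice theorem no longer
applies.  We replace it by the generalized Hilbert--Mumford criterion of
\cite{BCDR}, whose short proof we repeat in the form we need.  The arrays that
arise need not have zero row sums, but a randomized form of Lemma
\ref{rotation} survives.

In this section, $w=(w_p(i))$ is an arbitrary real array with $p\in[d]$ and
$i\in[r]$.  We still write $w(c)=\sum_pw_p(c_p)$.

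\begin{lemma}\label{random}
Let $Q$ be in the $GL_r^d$-orbit of $I_r$.  Suppose that $w(c)\leq0$ for every
cell $c$ whose coefficient $Q_c$ is nonzero.  Then $w(c)\leq0$ for at least
$r^d/d$ cells of $[r]^d$.
\end{lemma}

\begin{proof}
The invariant $f$ in the proof of Lemma \ref{closed}, taken with $r$ in place of
$n$, does not vanish at $Q$.  So $0$ is not in the closure of the orbit of $Q$
under the diagonal torus of $SL_r^d$.  By Proposition \ref{facts} Part
\ref{hm}, a convex combination of the characters that occur in $Q$ is zero.
This means that there is a probability distribution on the cells with
$Q_c\neq0$ under which each coordinate $c_p$ is uniform on $[r]$.

Draw $d$ independent cells $c^1,\ldots,c^d$ from this distribution.  Reading
superscripts modulo $d$, form the cells
\[b^s=\big(c^{s+1}_1,\,c^{s+2}_2,\,\ldots,\,c^{s+d}_d\big),\qquad s=1,\ldots,d.\]
The coordinates of $b^s$ come from different draws, so $b^s$ is uniform on
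$[r]^d$.  Each $c^s_p$ is used exactly once, so
$\sum_sw(b^s)=\sum_sw(c^s)\leq0$.  Hence at least one of the $d$ events
$w(b^s)\leq0$ always occurs.  They have equal probability, which must be at
least $1/d$.
\end{proof}

\begin{theorem}\label{all r}
If $2\leq r\leq n$, then
\[\frac{r^d}{d}-dr(n+r)\ \leq\ \codim X_r\ \leq\ \kappa(r,d).\]
\end{theorem}

\begin{proof}
The coordinate projection from $V$ onto $(\C^r)^{\otimes d}$ is a limit of
elements of $G$.  So $X_r$ contains every tensor whose projection has border
subrank $r$.  These tensors have codimension $\kappa(r,d)$ by Theorem
\ref{dimension}.

For the other inequality, let $T\in X_r$.  Use Proposition \ref{facts} Part
\ref{curve} to choose $g(t)$ with $g(t)T\in I_r+tV[[t]]$.  Let $A_p$ consist of
the first $r$ rows of the $p^{th}$ factor of $g(t)$.  The Smith normal form
over $\C[[t]]$ gives $A_p=h_pD_pk_p$, where
\begin{itemize}
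\item $h_p$ is in $GL_r(\C[[t]])$,
\item $D_p$ is diagonal with entries $t^{w_p(1)},\ldots,t^{w_p(r)}$ for some
integers $w_p(i)$, and
\item $k_p$ is an $r\times n$ matrix over $\C[[t]]$ such that $k_p(0)$ has
rank $r$.
\end{itemize}
Put $R(t)=(\bigotimes k_p)T$ and $Q(t)=(\bigotimes D_p)R(t)$.  Both have
coefficients in $\C[[t]]$, the second because
$Q(t)=(\bigotimes h_p^{-1})(\bigotimes A_p)T$.  The same formula shows that
$Q(0)$ is in the $GL_r^d$-orbit of $I_r$.  From $Q(t)_c=t^{w(c)}R(t)_c$ we get
\[\begin{array}{ll}
Q(0)_c=0 & \textup{ if } w(c)>0,\\
R(0)_c=Q(0)_c & \textup{ if } w(c)=0,\\
R(0)_c=0 & \textup{ if } w(c)<0.\end{array}\]
Let $C^0$ and $C^-$ be the sets of cells of $[r]^d$ on which $w$ is zero and
negative, respectively.  The first line and Lemma \ref{random} give
$|C^0|+|C^-|\geq r^d/d$.

Fix $C^0$ and $C^-$, the matrices $k_p(0)$, and the tensor $Q(0)$.  The map
$T\mapsto R(0)=(\bigotimes k_p(0))T$ is linear and surjective.  So the last two
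lines confine $T$ to an affine subspace of codimension $|C^0|+|C^-|$.  The
matrices $k_p(0)$ depend on $drn$ parameters and $Q(0)$ depends on at most
$dr^2$, while there are only finitely many pairs $(C^0,C^-)$.  The lower bound
follows.
\end{proof}

Recall that a generic tensor has border subrank of order $n^{1/(d-1)}$.  Beyond
that scale, the two bounds in Theorem \ref{all r} have the same leading term.

\begin{corollary}
If $r\leq n$ and $r/n^{1/(d-1)}\to\infty$, then
\[\codim X_r=\left(\frac1d+o(1)\right)r^d.\]
\end{corollary}

\section{Questions}\label{questions}

Our formula for the dimension is exact only at $r=n$.

\begin{question}
What is the exact dimension of $X_{n-1}$?  Is there a description of its
components like the one in Theorem \ref{components}?
\end{question}

Corollary \ref{many} constructs components of the largest dimension without
showing that the list is complete.

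\begin{question}
How many components of $X_n$ have codimension $\kappa(n,d)$?  How fast does the
total number of components grow?
\end{question}

When $d=3$, the variety $X_n$ is pure dimensional for $n\leq3$ and is not for
$n\geq5$.  Theorem \ref{components} reduces the last case to a finite
computation, which we have not carried out.

\begin{question}
Is the variety of $4\times4\times4$ tensors of border subrank $4$ pure
dimensional?
\end{question}

\end{document}
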